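\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{Chern numbers of diffeomorphic varieties via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschick proved that a linear combination of Chern numbers is an oriented diffeomorphism invariant of
simply connected projective three-folds or four-folds only if it is a combination of Euler and Pontryagin
numbers. We give a short proof, in which the required examples are found by solving four linear equations.
We also derive the corresponding theorem in all dimensions.
\end{abstract}

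\maketitle

\section{Introduction}

Problem~31 on Hirzebruch's 1954 list~\cite{Hir} asks for the linear combinations of Chern numbers of a smooth
projective variety that depend only on the underlying manifold. Borel and Hirzebruch~\cite{BH} soon found
two diffeomorphic five-folds with different $c_1^5$, but complex dimensions $3$ and $4$ were settled only
in 2007, by Kotschick~\cite{K08}, who then went on to treat all dimensions~\cite{K12}. His proofs start from
pairs of simply connected algebraic surfaces of non-zero signature that are orientation-reversingly
homeomorphic~\cite{K92}. These rest on the geography of surfaces of general type, including the
construction of simply connected surfaces of positive signature. Four-manifold topology and the
h-cobordism theorem then turn them into diffeomorphic varieties of higher dimension.

A second proof for three-folds is due to Wang, Yu and Wang~\cite{WYW}. They use complete intersections in
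projective space, for which the classification of $6$-manifolds reduces the diffeomorphism problem to a
system of non-linear Diophantine equations. Solutions with different first Chern classes were conjectured to
exist by Libgober and Wood~\cite{LW}. Three sporadic ones appear in the tables of Wang and Du~\cite{WD},
compiled with the help of a computer search. The smallest consists of the multidegrees
$(70,16,16,14,7,6)$ and $(56,49,8,6,5,4,4)$.

In this paper we prove Kotschick's theorems for three-folds and four-folds, Theorems~\ref{t:3} and~\ref{t:4}
below, with no surface theory and no search. Like~\cite{WYW}, we recognise complete intersections through
Wall's classification, but we place them in $\C P^1\times\C P^6$. The class coming from $\C P^1$ has square
zero, so all the invariants are affine-linear functions of the degrees along $\C P^1$. The Diophantine
problem thus becomes a linear one, and it is solvable because a Vandermonde matrix is invertible. Apart from
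Wall's theorem, of which the spin case suffices, we use only the theorems of Bertini and Lefschetz.

The proof is complete at the end of Section~\ref{s:4}. In Section~\ref{s:higher} we show that the surfaces
of~\cite{K92} can be dispensed with in higher dimensions too.

\section{Preliminary results}

Varieties are smooth and carry their complex orientations. Cohomology classes of top degree are
identified with numbers. By a \emph{diffeomorphic pair} we mean two simply connected projective varieties
$M$ and $M'$ related by an orientation-preserving diffeomorphism. For a linear combination $f$ of Chern
numbers we write $\Delta f=f(M')-f(M)$, and we call $f$ \emph{invariant} if $\Delta f=0$ for all
diffeomorphic pairs of the relevant dimension.

\subsection{Six-manifolds}

We need the uniqueness part of Wall's classification.

\begin{thm}[{\cite[Theorem~5]{Wall}}]\label{t:Wall}
Let $M$ and $M'$ be closed, oriented, simply connected smooth $6$-manifolds with torsion-free homology,
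with $w_2=0$, and with the same third Betti number. Suppose that some isomorphism
$H^2(M;\Z)\cong H^2(M';\Z)$ preserves the triple cup products and the linear form $u\mapsto p_1u$. Then
there is an orientation-preserving diffeomorphism between $M$ and $M'$.
\end{thm}

\subsection{Formulae for complete intersections}

Let $s_k$ be the sum of the $k$-th powers of the Chern roots. These classes are additive under Whitney sums.
We have $s_1=c_1$ and $s_2=c_1^2-2c_2=p_1$, and Newton's identity in degree three reads
\begin{equation}\label{eq:Newton}
6c_3=c_1^3-3c_1p_1+2s_3 \ .
\end{equation}

Fix an odd integer $m\geq 5$, and set $(d_1,d_2,d_3,d_4)=(1,2,3,m)$ and $d=d_1d_2d_3d_4$. We define linear
forms on $\Q^4$ by
$$
A_k(a)=\sum_{i=1}^4 a_id_i^{\,k} \ , \qquad k=-1,0,1,2 \ .
$$
If the $a_i$ are positive integers, let $X(a)\subset\C P^1\times\C P^6$ be the intersection of four general
hypersurfaces of bidegrees $(a_i,d_i)$. Denote the hyperplane classes of the two factors, and their
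restrictions to $X(a)$, by $x$ and $y$.

\begin{lem}\label{l:ci}
The variety $X(a)$ is a simply connected smooth three-fold with torsion-free homology. The classes $x$ and $y$
form a basis of $H^2(X(a);\Z)$, with
\begin{equation}\label{eq:cubic}
x^2=0 \ , \qquad xy^2=d \ , \qquad y^3=dA_{-1}(a) \ .
\end{equation}
Its characteristic classes are
\begin{equation}\label{eq:classes}
\begin{split}
c_1 &= (2-A_0(a))\,x-(m-1)\,y \ ,\\
p_1 &= -2A_1(a)\,xy-(m^2+7)\,y^2 \ ,\\
s_3 &= -3A_2(a)\,xy^2-(m^3+29)\,y^3 \ .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The four divisors are very ample. By Bertini's theorem their successive intersections are smooth, and by the
Lefschetz hyperplane theorem the inclusion of $X(a)$ in $\C P^1\times\C P^6$ is an isomorphism on homotopy
and integral homology groups in degrees $\leq 2$. In particular $H_1=0$ and $H_2=\Z^2$, so Poincar\'e duality
and universal coefficients exclude torsion in all degrees. The class dual to $X(a)$ is
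$$
\prod_i(a_ix+d_iy)=d\,\big(y^4+A_{-1}(a)\,xy^3\big) \ ,
$$
which gives~\eqref{eq:cubic}. The normal bundle is $\bigoplus_i\OO(a_i,d_i)$, and so
$$
s_k=2x^k+7y^k-\sum_i(a_ix+d_iy)^k=2x^k-kA_{k-1}(a)\,xy^{k-1}+\Big(7-\sum_id_i^{\,k}\Big)y^k \ .
$$
For $k=1,2,3$ this is~\eqref{eq:classes}.
\end{proof}

\section{Complex three-folds}

LeBrun~\cite{LeB} changed the Chern numbers of $K3\times S^2$ by moving $c_1$ along the class of the
$K3$ fibre, at the price of leaving the K\"ahler category. Lemma~\ref{l:ci} allows the same move among
projective varieties. The cup products are controlled by $A_{-1}$, the Pontryagin class by $A_1$, and the
first Chern class by $A_0$. This leaves $A_2$ free to correct the Euler number.

\begin{prop}\label{p:pairs}
For every odd $m\geq 5$ there are a diffeomorphic pair of three-folds and an integer $t>0$ such that
\begin{equation}\label{eq:diff}
\Delta c_1^3=3td\,(m-1)^2 \ , \qquad \Delta (c_1p_1)=-td\,(m^2+7) \ .
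\end{equation}
\end{prop}

\begin{proof}
As the $d_i$ are distinct and non-zero, the Vandermonde determinant shows that $A_{-1}$, $A_0$, $A_1$, $A_2$
are linearly independent. Hence there is a $\delta\in\Q^4$ with
$$
A_{-1}(\delta)=0 \ , \qquad A_0(\delta)=-1 \ , \qquad A_1(\delta)=0 \ , \qquad A_2(\delta)=m^2-m+4 \ .
$$
Choose an even $t>0$ for which $t\delta$ is integral. Then choose $a\in\Z^4$ with $A_0(a)$ even, and so large
that all entries of $a$ and of $a+t\delta$ are positive. Let $X=X(a)$ and $X'=X(a+t\delta)$, and identify
their second cohomology groups using the bases $x$, $y$.

By Lemma~\ref{l:ci}, the two three-folds have the same triple products and the same $p_1$. Their first Chern
classes are both divisible by $2$, so $w_2=0$, and they are related by
$$
c_1(X')=c_1(X)+tx \ .
$$
Since $x^2=0$, we get $\Delta c_1^3=3t\,xc_1^2$ and $\Delta(c_1p_1)=t\,xp_1$, which is~\eqref{eq:diff}.
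Furthermore $\Delta s_3=-3td\,(m^2-m+4)$, and so~\eqref{eq:Newton} yields
$$
6\,\Delta c_3=td\,\big(3(m-1)^2+3(m^2+7)-6(m^2-m+4)\big)=0 \ .
$$
For both manifolds the Euler number is $c_3=6-b_3$, so their third Betti numbers agree. By
Theorem~\ref{t:Wall} they form a diffeomorphic pair.
\end{proof}

This immediately gives Theorem~3 of~\cite{K08}:

\begin{thm}\label{t:3}
If a linear combination of Chern numbers is unchanged by all orientation-preserving diffeomorphisms between
simply connected projective three-folds, then it is a multiple of $c_3$.
\end{thm}

\begin{proof}
Since $c_1p_1=c_1^3-2c_1c_2$, the combination can be written as $\alpha c_1^3+\beta c_1p_1+\gamma c_3$.
Proposition~\ref{p:pairs} shows that $3\alpha(m-1)^2=\beta(m^2+7)$. For $m=5$ and $m=7$ this says
$3\alpha=2\beta$ and $27\alpha=14\beta$, whence $\alpha=\beta=0$.
\end{proof}

\begin{rem}\label{r:ex}
There was no need to solve the linear equations, but it is easily done by hand. For $m=5$ one can take
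$t=24$ and
$$
X=X(1,1,127,1) \ , \qquad X'=X(22,17,1,66) \ .
$$
The values of $(A_{-1},A_0,A_1,A_2)$ are $(\frac{1321}{30},130,389,1173)$ and
$(\frac{1321}{30},106,389,1749)$ respectively.
\end{rem}

\begin{rem}
Schreieder and Tasin~\cite{ST} proved that the K\"ahler structures on a given spin $6$-manifold realise only
finitely many Chern numbers. There is no bound independent of the manifold. Indeed, given $N$, we can take $a$
so large that $X(a+jt\delta)$ is defined for $j=0,\ldots,N$. These three-folds are all diffeomorphic, and no
two of them have the same $c_1^3$ or the same $c_1c_2$.
\end{rem}

\section{Four-folds}\label{s:4}

As in~\cite{K08}, we pass to dimension $4$ by multiplying with $\C P^1$. The outcome is Theorem~5 of that
paper:

\begin{thm}\label{t:4}
If a linear combination of Chern numbers is unchanged by all orientation-preserving diffeomorphisms between
simply connected projective four-folds, then it lies in the span of $c_4$, $p_1^2$ and $p_2$.
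\end{thm}

\begin{proof}
The five numbers $c_4$, $p_1^2$, $p_2$, $c_1^4$ and $c_1^2p_1$ span all Chern numbers, because
$p_1=c_1^2-2c_2$ and $p_2=c_2^2-2c_1c_3+2c_4$ allow us to solve successively for $c_1^2c_2$, $c_2^2$ and
$c_1c_3$. The first three are invariant, so we have to show that $f=\alpha c_1^4+\beta c_1^2p_1$ is
invariant only if $\alpha=\beta=0$.

Let $X$ be a three-fold and $w$ the hyperplane class of $\C P^1$. The product $X\times\C P^1$ has
$c_1=c_1(X)+2w$ and $p_1=p_1(X)$, and therefore
$$
f(X\times\C P^1)=8\alpha\,c_1^3(X)+4\beta\,c_1p_1(X) \ .
$$
If $f$ is invariant, then so is the right-hand side, and Theorem~\ref{t:3} gives $\alpha=\beta=0$.
\end{proof}

\section{Higher dimensions}\label{s:higher}

Further factors of $\C P^1$ take care of the individual Chern numbers, as in Theorem~4 of~\cite{K08}.

\begin{thm}\label{t:single}
In each dimension $n\geq 3$ there is a diffeomorphic pair with $\Delta c_I>0$ for every Chern number
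$c_I=c_{i_1}\cdots c_{i_k}$ other than $c_n$.
\end{thm}

\begin{proof}
For $n=3$ this follows from~\eqref{eq:diff} and $2c_1c_2=c_1^3-c_1p_1$. For the inductive step we multiply by
$\C P^1$. Since $c_i(M\times\C P^1)=c_i(M)+2w\,c_{i-1}(M)$, the number $c_I(M\times\C P^1)$ is twice the
sum of the $k$ numbers $c_J(M)$ obtained by lowering one index of $I$ by one. By induction all these have
$\Delta c_J\geq 0$. If $I$ is a partition of $n\geq 4$ with at least two parts, then some $J$ still has at
least two non-zero parts, and for this $J$ the inequality is strict.
\end{proof}

For linear combinations we follow the strategy of~\cite{K12}, which has its origin in work of
Kahn~\cite{Kahn}. It calls for two examples in each odd dimension. One of ours comes from
Proposition~\ref{p:pairs}. The other compares a projective bundle with its dual, in the manner of the
Borel--Hirzebruch example; cf.~\cite{H05}.

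\begin{lem}\label{l:odd}
For odd $n\geq 3$, the vectors $(\Delta s_n,\Delta(s_1s_{n-1}))$ of the diffeomorphic pairs of dimension $n$
span $\Q^2$.
\end{lem}

\begin{proof}
By~\eqref{eq:Newton}, no non-trivial combination of $s_3$ and $s_1s_2$ is a multiple of $c_3$. So the case
$n=3$ follows from Theorem~\ref{t:3}.

Let $n=r+3$ with $r\geq 2$ even. For a holomorphic line bundle $L$ with $c_1(L)=l$ on a simply connected
projective three-fold $B$, consider the bundle of lines $\pi\colon P=\PP(L\oplus\OO^r)\longrightarrow B$, and
let $v=c_1(\OO_P(1))$. The vertical tangent bundle is stably isomorphic to $(L\oplus\OO^r)\otimes\OO_P(1)$,
and $v^r(v+l)=0$. For $k\geq 4$ we have $s_k(B)=0$, and thus $s_k(P)=(v+l)^k+rv^k$.

We integrate this over the fibre. The relation gives $\pi_*v^{r+j}=(-l)^j$. If we expand the second factor of
$(v+l)(v+l)^{r+j-1}$, then only its term in $v^{r-1}l^j$ contributes: higher powers of $v$ are killed by the
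relation, and lower ones by $\pi_*$. Hence
\begin{equation}\label{eq:push}
\pi_*s_{r+j}(P)=\left(\binom{r+j-1}{j}+(-1)^jr\right)l^j \qquad \text{for } j=2,3 \ .
\end{equation}
As $r\geq 2$, both coefficients are positive.

First take $B=\C P^3$, with $L=\OO(1)$ and with $L=\OO(-1)$. The two vector bundles are conjugate-linearly
isomorphic, so their projectivisations are diffeomorphic. The diffeomorphism is complex conjugation on the
fibres $\C P^r$, and preserves the orientation because $r$ is even. By~\eqref{eq:push} this pair has
$\Delta s_n\neq 0$.

Next take for $B$ the three-folds $X$ and $X'$ of Remark~\ref{r:ex}, with $L=\OO(0,1)$ on both. Let
$\varphi\colon X\longrightarrow X'$ be an orientation-preserving diffeomorphism. The classes of square zero in
$H^2$ are the multiples of $x$, so $\varphi^*x=\pm x$ and $\varphi^*y=\pm y+qx$ with $q\in\Z$. From $xy^2=30$ we
get $\varphi^*x=x$. From $y^3=1321$ we get $\pm 1321+90q=1321$, which forces $\varphi^*y=y$. Thus $\varphi$
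lifts to a smooth isomorphism of the line bundles, and hence to an orientation-preserving diffeomorphism of the
projectivisations identifying the vertical tangent bundles. This preserves the classes $s_n$ and $s_{n-1}$,
whereas the classes $s_1$ differ by $24x$. So $\Delta s_n=0$, and by~\eqref{eq:push} the number
$\Delta(s_1s_{n-1})$ is a positive multiple of $xy^2=30$.
\end{proof}

We can now recover Theorem~1 of~\cite{K12}.

\begin{thm}\label{t:all}
In every dimension $n$, the invariant linear combinations of Chern numbers are exactly the linear combinations
of the Euler and Pontryagin numbers.
\end{thm}

\begin{proof}
Grade $R=\Q[z_1,z_2,\ldots]$ by $\deg z_k=k$, and assign to an $n$-fold $M$ the polynomial
$$
\Phi(M)=\Big\langle\exp\Big(\sum_k z_ks_k\Big),[M]\Big\rangle\in R_n \ .
$$
Up to non-zero factors, its coefficients are the numbers $s_{i_1}\cdots s_{i_k}(M)$, which form a basis for
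the Chern numbers. The invariant combinations are therefore the linear forms on $R_n/D_n$, where
$D\subset R$ is spanned by the differences $\Phi(M')-\Phi(M)$ of diffeomorphic pairs. Now $\Phi$ is
multiplicative, and $\Phi(\C P^k)$ is $(k+1)z_k$ plus a polynomial in $z_1,\ldots,z_{k-1}$. So the
$\Phi(\C P^k)$ generate $R$, and $D$ is an ideal.

Order the monomials lexicographically, with $z_1<z_2<\cdots$. The two largest ones of degree $k$ are $z_k$ and
$z_1z_{k-1}$. For odd $k\geq 3$, Lemma~\ref{l:odd} says that each of them is the leading monomial of an element
of $D$. Hence $R_n/D_n$ is spanned by the monomials divisible by none of these, namely $z_1^n$ and the
monomials in $z_2,z_4,\ldots$. There are equally many linearly independent invariants: the monomials in
$s_2,s_4,\ldots$, which span the Pontryagin numbers, and the Euler number $c_n$, in which $s_1^n$ has the
coefficient $1/n!$. These must then span all invariants.
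\end{proof}

\end{document}
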